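\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Flow Matching and DDIM need nearly $d$ steps:\\ lower bounds for every time grid and for solvers of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

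\begin{abstract}
\noindent We determine, up to logarithmic factors, how many steps the Euler sampler of flow matching (DDIM) needs for an arbitrary bounded target in $\R^d$. For every time grid with at most $d/\log^8d$ steps, there is a target on which the total variation error tends to one, although the velocity field is exact. This matches the known $\widetilde O(d)$ upper bound. Raising the order of the solver does not remove the obstruction. On regular grids, every explicit Runge--Kutta method needs $\widetilde\Omega(d)$ steps in total variation, and its worst-case $W_2$ error is $\widetilde\Omega(\sqrt d/N)$ for $N\le d$ steps. The proofs use a random target that captures trajectories in time $1/d$, and show that the sampler keeps a trace of the position of this event relative to the grid.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Deterministic samplers and the dimension}
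\subsubsection{Sampling by integrating an ODE}
Flow matching \citep{lipman} and deterministic diffusion samplers \citep{ddim,karras} generate a sample from a target $p^\star$ on $\R^d$ by solving an ODE. Each step of the solver calls a neural network, so the number $N$ of steps is the main measure of cost. A basic problem is to find how $N$ must grow with $d$ when the velocity field is known exactly.

For weakly log-concave targets, \citet{steph} proves dimension-free Lipschitz estimates on the velocity field and deduces a $W_2$ error $\widetilde O(\sqrt d/N)$ for the Euler scheme. That paper leaves open what happens for singular targets. Without structural assumptions, the best guarantees in total variation require $N\gtrsim d$, for the Euler scheme and for higher-order solvers alike. Gaussian examples only force $N\gtrsim\sqrt d$ for the Euler scheme, and less for higher orders. We show that the linear dependence is real, and that no fixed order removes it.

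\subsubsection{The role of capture events}
Here is an informal description of the obstruction. Suppose that $p^\star$ is a Gaussian background plus exponentially many light atoms. Let $\ell$ be the posterior log-odds of one atom along a trajectory. When the atom starts to attract the trajectory, $\ell$ approximately solves
\begin{equation}\label{eq:1d}
\dot\ell=\frac{\lambda}{1+e^{-\ell}},\qquad \lambda\asymp d .
\end{equation}
The velocity then changes by a vector of norm $\sqrt d$ in time $1/d$. The exact flow treats all capture times alike. A numerical scheme does not, because its error depends on where the capture falls between two grid points. As a result, the density of the output oscillates around the correct one. The oscillation has an amplitude of order one unless the step is much smaller than $1/d$.

\subsection{Previous works and contributions}
\subsubsection{Assumptions on the target distribution}
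We write $\mathcal P_d$ for the set of probability measures supported in the ball of radius $2\sqrt d$ of $\R^d$. This is the scale of a standard Gaussian vector. As usual for singular targets, the output is compared with the exact marginal at the stopping time. Our bounds already hold when the final signal-to-noise ratio equals $2$, so they are not caused by the singularity at zero noise.

\subsubsection{Previous work}
\textbf{Upper bounds.} For the probability flow ODE, \citet{li24} obtain the rate $\widetilde O(d/N)$ in total variation when $N\gtrsim d^2$. \citet[Theorem~1]{liang} remove this restriction for DDIM. With exact scores, a support of radius polynomial in $N$ and intrinsic dimension $k\lesssim d$, they prove for an explicit grid that
\begin{equation}\label{eq:upper}
\TV\lesssim k\log^3N/N .
\end{equation}
Higher-order solvers improve the dependence on the accuracy, but their guarantees require $d^{1+O(1/p)}$ steps at order $p$ \citep{huang,li25}, or $d^{1+o(1)}$ steps with growing order \citep{wei}. The stochastic high-accuracy sampler of \citet{ccdr} also uses $\widetilde O(d)$ steps in general. Sublinear bounds are known for other samplers under smoothness assumptions \citep{chen23,jiao}.

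\textbf{Lower bounds.} The lower bounds for specific samplers that we know of come from Gaussian targets \citep{jiao,forward,hurault}, for which $O(\sqrt d)$ steps suffice. \citet{xun} prove that any algorithm needs $\widetilde\Omega(\sqrt d)$ queries when the score carries an adversarial, polynomially small error. Their targets are random codebooks of hidden size. \citet{chenwang} show that such codebooks on the hypercube can be sampled with $\widetilde O(\sqrt d)$ queries.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Reference & Sampler & Scores & Steps for constant TV error\\
\midrule
\citet{liang} & DDIM, one grid & exact & $\widetilde O(d)$\\
\citet{huang,li25} & order $p$ & exact or accurate & $\widetilde O(d^{1+O(1/p)})$\\
Gaussian target (Section~\ref{sec:euler}, Step 0) & DDIM & exact & $\Omega(\sqrt d)$\\
\citet{xun} & any & adversarial error & $\widetilde\Omega(\sqrt d)$\\
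Theorem~\ref{thm:euler} & DDIM, every grid & exact & $\widetilde\Omega(d)$\\
Theorem~\ref{thm:rk} & explicit Runge--Kutta, regular grid & exact & $\widetilde\Omega(d)$\\
\bottomrule
\end{tabular}
\caption{Worst-case number of steps for bounded targets.}
\end{table}

\textbf{Borrowed ideas.} Random codebooks, and the randomization of their logarithmic size, come from \citet{xun}. Their collapse transition was described by \citet{biroli}. We superpose all the sizes in a single target and do not perturb the score. That discretization makes a connecting orbit depend on its phase relative to the grid is known in dynamical systems \citep{fiedler}. The proof of Proposition~\ref{prop:1d} is in the spirit of the classical results on analytic maps that do not embed in a flow \citep{baker,szekeres}.

\subsubsection{Contributions}
\paragraph{Every time grid.} Theorem~\ref{thm:euler} shows that DDIM with $N\le d/\log^8d$ steps fails completely on some target of $\mathcal P_d$, however the grid is tuned. With \eqref{eq:upper}, its worst-case number of steps is $\widetilde\Theta(d)$. The same holds with the intrinsic dimension in place of $d$.

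\paragraph{Every order.} Theorem~\ref{thm:rk} treats all explicit Runge--Kutta methods on regular grids, including Heun's method, the midpoint method and RK4, for any smooth interpolation. For $N\le d$ it gives a target with
\[
\TV\ge1-\exp\Big(-\frac{c\,d}{N\log^4N}\Big),\qquad W_2\ge\frac{c\sqrt d}{N\log^4N}.
\]
In this range, no such method improves over $\mathcal P_d$ on the rate $\sqrt d/N$ that \citet{steph} obtains for the Euler scheme and weakly log-concave targets, except by logarithms.

\subsection{Models and notations}
\subsubsection{Notations}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. The density of $\mathcal N(0,s^2\Id)$ is $\varphi_s$, and $\varphi=\varphi_1$. We set
\[
s_\alpha=\sqrt{1+\alpha^2},\qquad\kappa_\alpha=\alpha/s_\alpha^2,
\]
and abbreviate $s_i=s_{\alpha_i}$, $\kappa_i=\kappa_{\alpha_i}$. The constants $c,C$ and those in $O(\cdot)$, $\lesssim$, $\asymp$ are dimension-free. They may depend on the tableau and on $K$ in Assumption~\ref{ass:rk}. The symbol $o(1)$ refers to large dimension and is uniform over the admissible grids. For a vector, $O(\cdot)$ and $o(\cdot)$ refer to its norm.

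\subsubsection{Models}\label{sec:models}
Consider the path $X_t=f_tY+\sigma_tz$, with $Y\sim p^\star$ and $z\sim\mathcal N(0,\Id)$ independent and $f_0=0$. Put $\alpha_t=f_t/\sigma_t$ and
\[
m(\alpha,x)=\E[Y\mid\alpha Y+z=x],\qquad P_\alpha=\Law(\alpha Y+z).
\]
The velocity field is $v_t(X)=(\sigma_t'/\sigma_t)X+\sigma_t\alpha_t'\,m(\alpha_t,X/\sigma_t)$. In the variable $x=X/\sigma_t$, all these models become
\[
\frac{dx}{d\alpha}=m(\alpha,x),\qquad\nabla m(\alpha,x)=\alpha\operatorname{Cov}(Y\mid\alpha Y+z=x)\succeq0 .
\]
We work in this variable. It leaves total variation unchanged and rescales $W_2$ by the final noise level. A grid is a deterministic sequence $0=\alpha_0<\dots<\alpha_N$, with steps $\delta_k=\alpha_{k+1}-\alpha_k$. A sampler starts from $x_0\sim\mathcal N(0,\Id)$ and iterates maps $x_{k+1}=T_k(x_k)$.

\begin{assumption}[Euler flow matching, DDIM]\label{ass:euler}
The grid is arbitrary, and $T_k(x)=x+\delta_k\,m(\alpha_k,x)$.
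\end{assumption}

This is the DDIM update. It is also the Euler scheme for the linear path $f_t=t$, $\sigma_t=1-t$, because $\alpha_{t'}-\alpha_t=(t'-t)/((1-t)(1-t'))$.

\begin{assumption}[Explicit Runge--Kutta samplers]\label{ass:rk}
Fix $K\ge2$ and a tableau $(a_{jl})_{1\le l<j\le J+1}$. Put $c_j=\sum_la_{jl}$ and $b_l=a_{J+1,l}$, and assume $\sum_lb_l=1$. With $h=1/N$, the grid satisfies
\[
2\le\alpha_N\le K,\qquad h/K\le\delta_k\le Kh,\qquad|\delta_{k+1}-\delta_k|\le Kh^2 .
\]
The step is $T_k(x)=x^{(J+1)}$, where $x^{(1)}=x$ and
\[
x^{(j)}=(1+O(h^2))\,x+\sum_{l<j}\big(\delta_ka_{jl}+O(h^2)\big)\,m(\alpha^{(l)},x^{(l)}),\qquad\alpha^{(l)}=\alpha_k+c_l\delta_k+O(h^2)\ge0 .
\]
Each $O(h^2)$ is a scalar bounded by $Kh^2$ that depends neither on $x$ nor on the target.
\end{assumption}

Suppose that $f,\sigma\in C^3([0,\tau])$, $\sigma>0$, $\alpha_t'>0$ and $\alpha_\tau\ge2$. Apply any consistent explicit Runge--Kutta method with nodes in $[0,1]$ to $\dot X=v_t(X)$, on the grid $t_k=k\tau/N$. The result satisfies Assumption~\ref{ass:rk}. Indeed, after solving the linear part, the coefficient of $X_k$ in stage $j$ is $1+c_j\tau h\sigma'/\sigma+O(h^2)$. Up to $O(h^2)$, this is the ratio of the noise levels at the stage time and at $t_k$. The same computation covers any fixed smooth reparametrization of the grid, such as a geometric grid with fixed $\tau$.

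\section{The hard targets}
\subsection{Regularity of a random background}
The targets are products of blocks of dimension $n$, with $n$ large. Let $\gamma$ be the standard Gaussian measure on $\R^n$, let $\B$ be the ball of radius $2\sqrt n$, and put $\nu=\gamma(\cdot\mid\B)$ and $\varepsilon=\log^{-4}n$. Let $\Pi$ be a Poisson process on $\B\times[0,n]$ with intensity $\frac\varepsilon n\,\nu(d\theta)\,e^u\,du$, and set
\[
\mu_\Pi=\nu+\sum_{(\theta,u)\in\Pi}e^{-u}\delta_\theta .
\]
Its total mass $|\mu_\Pi|$ has mean $1+\varepsilon$ and variance at most $\varepsilon/n$. One block of the target is $\mu_\Pi/|\mu_\Pi|$, with posterior mean $m^\Pi$. For the target $\gamma$ one has $m(\alpha,x)=\kappa_\alpha x$. We measure the deviation from this case by
\[
Z(\alpha,x)=\int\frac{\varphi(x-\alpha\theta)}{\varphi_{s_\alpha}(x)}\,\mu_\Pi(d\theta),\qquad\beta=m^\Pi-\kappa_\alpha x,\qquad E=\nabla m^\Pi-\kappa_\alpha\Id .
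\]

\begin{lemma}[The background is almost Gaussian near a fixed point]\label{lem:env}
Fix $\alpha\in[0,3]$ and $\bar x$ with $|\bar x|\le1.1s_\alpha\sqrt n$. There is a random variable $\Xi\in[0,\infty]$ with $\mathbb P(\Xi=\infty)\le n^{-3}$ and $\E[\Xi;\Xi<\infty]\lesssim\varepsilon\log n$ such that, if $\Xi\le n$, then for all $|x-\bar x|\le4/\sqrt n$,
\[
Z\ge\tfrac12,\qquad|Z-1|\lesssim\varepsilon+\Xi/n,\qquad|\beta|\lesssim\Xi/\sqrt n,\qquad\|E\|_F+|\Tr E|\lesssim\Xi .
\]
\end{lemma}

We prove Lemma~\ref{lem:env} in Section~\ref{sec:env}. The point $\bar x$ must not depend on $\Pi$. This is why the proofs build reference trajectories that ignore the background.

\subsection{One planted atom}
Draw $(\theta,u,z)\sim\nu\otimes\mathrm{Unif}[0,n]\otimes\gamma$ independently of $\Pi$, and take the normalization of $\mu_\Pi+e^{-u}\delta_\theta$ as the target. We call this the \emph{planted model}. Define
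\[
\ell(\alpha,x)=\log\frac{e^{-u}\varphi(x-\alpha\theta)}{\varphi_{s_\alpha}(x)},\qquad D(\alpha,x)=\theta-\kappa_\alpha x,\qquad\pi_i(x)=e^{-u}\varphi(x-\alpha_i\theta).
\]
Then $\nabla\ell=\alpha D$. The planted atom has posterior weight $w=e^\ell/(Z+e^\ell)$. The formulas for the mean and covariance of a mixture give
\begin{equation}\label{eq:mix}
m=\kappa_\alpha x+wD+(1-w)\beta,\qquad\nabla m=(1-w)(\kappa_\alpha\Id+E)+\alpha w(1-w)(D-\beta)^{\otimes2}.
\end{equation}
We always restrict to the event, of probability at least $1/2$, on which
\begin{equation}\label{eq:typ}
|\theta|^2=n+O(\sqrt n),\qquad|z|^2=n+O(\sqrt n),\qquad\ip\theta z=O(\sqrt n).
\end{equation}
Call $(\bar\alpha,\bar x)$ an \emph{anchor} if $\bar\alpha\in[1/2,2]$, $|\bar x|^2=ns_{\bar\alpha}^2+O(\sqrt n)$ and $\ip{\bar x}\theta=n\bar\alpha+O(\sqrt n)$.

\begin{lemma}[Geometry around an anchor]\label{lem:geo}
Let $(\bar\alpha,\bar x)$ be an anchor, $\bar D=D(\bar\alpha,\bar x)$ and $\lambda=\bar\alpha|\bar D|^2$. Then $\lambda=n\kappa_{\bar\alpha}+O(\sqrt n)$ and $\ip{\bar x}{\bar D}=O(\sqrt n)$. Let $\alpha\in[0,3]$, $r=|\alpha-\bar\alpha|$ and
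\[
x=\varsigma\,(\bar x-B\bar D/\lambda)+\eta,\qquad|\varsigma-s_\alpha/s_{\bar\alpha}|\lesssim\min(r+n^{-1},n^{-1/2}),\quad|B|\le\log^2n,\quad|\eta|\lesssim n^{-1/2}.
\]
\begin{enumerate}
\item[(i)] At $(\alpha,x)$, $|D-\bar D|\lesssim\sqrt n\,r+n^{-1/2}\log^2n$ and $|\partial_\alpha\ell+\kappa_\alpha\ip x{\nabla\ell}|\lesssim\sqrt n+nr$.
\item[(ii)] The number $U=\ell(\bar\alpha,\bar x)-\ell(\alpha,\varsigma\bar x)$ satisfies $U\ge cnr^2-C$, and $|U|\lesssim1$ if $r\le n^{-1/2}$. Moreover,
\[
\ell(\alpha,x)=\ell(\bar\alpha,\bar x)-U-B+O\big(|B|r+n^{-1}\log^4n+\sqrt n\,|\eta|\big).
\]
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:geo}. We also use the following direct computation:
\begin{equation}\label{eq:gauss}
\varphi_{s'}(x)=(1+o(1))\,\varphi_s(x)\qquad\text{if }s'/s=1+o(n^{-1/2})\text{ and }|x|^2/s^2=n+O(\sqrt n).
\end{equation}

\subsection{From one atom to sampling errors}
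Write $q_i$ for the density of $x_i$. The next lemma, proved in Section~\ref{sec:red}, reduces both theorems to an upper bound on $q_N$ near a planted sample.

\begin{lemma}\label{lem:red}
Consider a sampler of Section~\ref{sec:models} whose steps are diffeomorphisms of $\R^n$ for all targets supported in $\B$. Let $c_0>0$ and $r_0\ge0$. Suppose that in the planted model, with probability at least $c_0$,
\[
q_N(x)\le(1-c_0)\,\pi_N(x)\qquad\text{whenever }|x-\alpha_N\theta-z|\le r_0 .
\]
If $n$ is large enough, then for every $d\ge n$ there is $p^\star\in\mathcal P_d$ such that
\[
\TV(\Law(x_N),P_{\alpha_N})\ge1-e^{-c\varepsilon\lfloor d/n\rfloor},\qquad W_2(\Law(x_N),P_{\alpha_N})\ge c\,\varepsilon r_0\sqrt{\lfloor d/n\rfloor},
\]
where $c>0$ depends only on $c_0$.
\end{lemma}

\section{Application to sampling}
\subsection{Euler flow matching and DDIM setting}

\begin{theorem}\label{thm:euler}
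For every $\epsilon_0>0$ there is $d_0$ with the following property. Let $d\ge d_0$ and $N\le d/\log^8d$. For every grid with $N$ steps and $2\le\alpha_N\le e^{\sqrt d}$, there is $p^\star\in\mathcal P_d$ for which the sampler of Assumption~\ref{ass:euler} satisfies
\[
\TV\big(\Law(x_N),P_{\alpha_N}\big)\ge1-\epsilon_0 .
\]
\end{theorem}

Theorem~\ref{thm:euler} is proved in Section~\ref{sec:euler}. We follow a typical sample of an atom backward through the scheme, using that the inverse Euler steps are $1$-Lipschitz. The step in which the atom captures the trajectory stretches volumes by too much, and the preceding steps do not make up for it.

\begin{corollary}\label{cor:sharp}
Let $k$ be large and $d\ge k$. Consider the targets of $\mathcal P_k$, embedded in a $k$-dimensional subspace of $\R^d$, and grids with $2\le\alpha_N\le e^{\sqrt k}$. For $d$ at most polynomial in $k$, the least number of steps with which DDIM reaches total variation error $1/2$ on all these targets lies between $k/\log^8k$ and $Ck\log^3k$.
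\end{corollary}

\begin{proof}
The coordinates in the subspace follow the $k$-dimensional sampler, and projection decreases total variation. Theorem~\ref{thm:euler} gives the lower bound. The upper bound is \eqref{eq:upper}. The sampler of \citet{liang} starts from a centered Gaussian at a level $\alpha_1$ that is a large negative power of $N$. Its initial law is $o(1)$-close in total variation to that of our $x_1$, and the later steps are the same.
\end{proof}

\subsection{Runge--Kutta setting}
Apply the tableau to \eqref{eq:1d}, with step $A/\lambda$. This gives the map
\[
F_A(\ell)=\ell^{(J+1)},\qquad\ell^{(j)}=\ell+A\sum_{l<j}\frac{a_{jl}}{1+e^{-\ell^{(l)}}}.
\]

\begin{proposition}[No explicit method forgets the grid]\label{prop:1d}
There is $A_1>0$ such that the following holds for $A\in(0,A_1]$. The map $F_A$ is an increasing diffeomorphism of $\R$. There is an increasing diffeomorphism $\ell_A$ of $\R$ with $\ell_A(t+1)=F_A(\ell_A(t))$, with $\ell_A(t)=At+O(e^{-At})$ as $t\to+\infty$, and with $e^{-\ell_A(t)}\asymp|t|$ as $t\to-\infty$. The limit
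\[
R_A(t)=\lim_{L\to\infty}\ e^{-\ell_A(t-L)}\prod_{j=-L}^{L-1}F_A'\big(\ell_A(t+j)\big)^{-1}
\]
exists and is continuous in $(A,t)$. The convergence and the asymptotics are locally uniform. The function $R_A$ is $1$-periodic, has mean $1$, and is not constant.
\end{proposition}

The proof is given in Section~\ref{sec:1d}. We will show that $R_A(t)$ is the asymptotic ratio between the density of the sampler and the exact density, for trajectories captured with phase $t$ relative to the grid. For the exact flow of \eqref{eq:1d}, the corresponding limit is identically $1$.

\begin{theorem}\label{thm:rk}
Under Assumption~\ref{ass:rk} there are $c>0$ and $N_0$, depending only on the tableau and on $K$, such that for all $d\ge N\ge N_0$ some $p^\star\in\mathcal P_d$ satisfies
\[
\TV\big(\Law(x_N),P_{\alpha_N}\big)\ge1-\exp\Big(-\frac{c\,d}{N\log^4N}\Big),\qquad W_2\big(\Law(x_N),P_{\alpha_N}\big)\ge\frac{c\sqrt d}{N\log^4N}.
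\]
\end{theorem}

Section~\ref{sec:rk} contains the proof. The order of the method plays no role in it and only affects the constants.

\section{Discussion and open problems}
\subsection{Wasserstein distance}
The oscillations that we exhibit have a short wavelength. They are fatal in total variation, and hence in relative entropy, but they only give a $W_2$ error of order $\sqrt d/N$ up to logarithms. We do not know whether DDIM reaches $W_2$ error $o(\sqrt d)$ on all of $\mathcal P_d$ with far fewer than $d$ steps.

\subsection{Beyond fixed grids}
Our proofs need a deterministic grid and a one-step method. They do not cover multistep methods, orders that grow with $N$, adaptive or randomized steps, or added noise. Randomizing the grid could average the function $R_A$, whose mean is $1$, so these restrictions may be essential. We have not tried to optimize the logarithms. The sharp rate of DDIM for $N\gg d$ also remains open.

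\appendix
\section{Technical lemmas}
\subsection{Proof of Lemma~\ref{lem:env}}\label{sec:env}
Drop the index $\alpha$, and put
\[
H(\theta;x)=\varphi(x-\alpha\theta)/\varphi_s(x),\qquad\zeta=s(\theta-\kappa\bar x),\qquad v=\alpha(x-\bar x)/s .
\]
Then $|v|\le4/\sqrt n$. Under the probability measure $H(\cdot;x)\gamma$, the vector $\zeta$ has law $\mathcal N(v,\Id)$, and
\[
H(\theta;x)=H(\theta;\bar x)\,e^{\ip v\zeta-|v|^2/2}.
\]
Since $|\theta|\le(\alpha|x|/s+|\zeta-v|)/s$ and $1+\alpha\le\sqrt2\,s$, this measure gives mass $1-O(e^{-cn})$ to $\B$. In particular $Z\ge1/2$. Define
\[
M_1=\int(\zeta-v)H(\theta;x)\,d\mu_\Pi,\qquad M_2=\int\big((\zeta-v)^{\otimes2}-\Id\big)H(\theta;x)\,d\mu_\Pi .
\]
Then $\beta=M_1/(sZ)$ and $E=\kappa(M_2/Z-M_1^{\otimes2}/Z^2)$. It suffices to prove the bound on $Z-1$, together with $|M_1|\lesssim\Xi/\sqrt n$ and $\|M_2\|_F+|\Tr M_2|\lesssim\Xi$.

\textbf{The averaged part.} Give each atom the mark $W=e^{-u}H(\theta;\bar x)$, and call it small if $W\le\varepsilon/n$. The sum of $\nu$ and of the small atoms has expectation $\Gamma\gamma$, where
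\[
\Gamma=\gamma(\B)^{-1}\mathbf 1_\B\,(1+\varepsilon g),\qquad g(\theta)=\frac1n\,\mathrm{Leb}\{u\in[0,n]:e^{-u}H(\theta;\bar x)\le\varepsilon/n\}.
\]
The function $g\in[0,1]$ is a $1/n$-Lipschitz function of $\log H(\theta;\bar x)$. The gradient of the latter in $\zeta$ has $L^2$ norm $O(\sqrt n)$. By the Gaussian Poincar\'e inequality, $\Gamma$ has mean $1+O(\varepsilon)$ and variance $O(\varepsilon^2/n)$ under $H(\cdot;x)\gamma$. By Bessel's inequality for Hermite polynomials, $\Gamma\gamma$ contributes $O(\varepsilon/\sqrt n)$ to $|M_1|$ and $\|M_2\|_F$, and $O(\varepsilon)$ to $|\Tr M_2|$.

\textbf{The fluctuations.} Consider the Hilbert-space-valued map $\mathsf e(\zeta)=\big(\zeta^{\otimes j}/\sqrt{n^jj!}\big)_{j\ge0}$. It satisfies $e^{\ip v\zeta}=\ip{\mathsf e(\zeta)}{\mathsf e(nv)}$ and $\|\mathsf e(nv)\|^2=e^{n|v|^2}\le e^{16}$. Set
\[
\Phi(\zeta)=\Big(1,\frac\zeta{\sqrt n},\frac{\zeta^{\otimes2}}n,\frac{|\zeta|^2}n\Big)\otimes\mathsf e(\zeta),\qquad\mathsf S=\int\Phi(\zeta)\,H(\theta;\bar x)\,d(\mu_\Pi-\Gamma\gamma).
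\]
Uniformly in $v$, the measure $\mu_\Pi-\Gamma\gamma$ contributes $O(\|\mathsf S\|)$ to $Z$, $O(\sqrt n\|\mathsf S\|)$ to $|M_1|$, and $O(n\|\mathsf S\|)$ to $\|M_2\|_F+|\Tr M_2|$. Also $\|\Phi\|\lesssim1$ for $\theta\in\B$.

Change variables from $u$ to $W$. Since $\int H(\theta;\bar x)\,d\nu\le2$, the marks have intensity at most $\frac{2\varepsilon}n\,W^{-2}dW$. We split $\mathsf S$ into three parts.
\begin{itemize}
\item The compensated sum over the small atoms has second moment $\lesssim\frac\varepsilon n\int_0^{\varepsilon/n}dW=(\varepsilon/n)^2$.
\item The sum over $\varepsilon/n<W\le n^2$ has expected norm $\lesssim\frac\varepsilon n\int_{\varepsilon/n}^{n^2}dW/W\lesssim\varepsilon\log n/n$.
\item An atom with $W>n^2$ exists with probability at most $n^{-3}$.
\end{itemize}
Take $\Xi=\infty$ in the last case, and $\Xi=\varepsilon+n\|\mathsf S\|$ otherwise.\qed

\subsection{Proof of Lemma~\ref{lem:geo}}\label{sec:geo}
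The claims on $\lambda$, $\ip{\bar x}{\bar D}$ and $|D-\bar D|$ follow by expanding $D=\theta-\kappa_\alpha x$. For a fixed vector $\chi$,
\[
\ell(\alpha,s_\alpha\chi)=-u+\alpha s_\alpha\ip\chi\theta-\tfrac12\alpha^2(|\theta|^2+|\chi|^2)+n\log s_\alpha .
\]
For $x$ as in the statement, $\chi=x/s_\alpha$ satisfies $|\chi|^2=n+O(\sqrt n)$ and $\ip\chi\theta=n\bar\alpha/s_{\bar\alpha}+O(\sqrt n)$. Hence
\[
\partial_\alpha\ell+\kappa_\alpha\ip x{\nabla\ell}=\frac d{d\alpha}\ell(\alpha,s_\alpha\chi)=n\,\frac{1+2\alpha^2}{s_\alpha}\Big(\frac{\bar\alpha}{s_{\bar\alpha}}-\frac\alpha{s_\alpha}\Big)+O(\sqrt n).
\]
This proves (i). Integrating with $\chi=\bar x/s_{\bar\alpha}$ shows that $\ell(\bar\alpha,\bar x)-\ell(\alpha,s_\alpha\chi)$ lies between $cnr^2-C\sqrt n\,r$ and $Cnr^2+C\sqrt n\,r$. Replacing $s_\alpha/s_{\bar\alpha}$ by $\varsigma$ changes $\ell$ by $O(1+\sqrt n\,r)$, because $\ip D{\bar x}=O(\sqrt n+nr)$ along the way. This gives the bounds on $U$. Finally, $\ell$ is quadratic in $x$ with bounded Hessian, and $\alpha\varsigma\ip{D(\alpha,\varsigma\bar x)}{\bar D}/\lambda=1+O(r+1/n)$. Expanding around $\varsigma\bar x$ gives the last formula.\qed

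\subsection{Proof of Lemma~\ref{lem:red}}\label{sec:red}
For a configuration $\Pi$, let $p$ and $q$ be the densities of $P_{\alpha_N}$ and $x_N$ for the target $\mu_\Pi/|\mu_\Pi|$. Let $\mathcal A(\Pi)$ be the set of points $x$ such that $q\le(1-c_0/2)p$ on the closed ball of radius $r_0$ around $x$. Then
\[
p(\mathcal A)\ge|\mu_\Pi|^{-1}\sum_{(\theta,u)\in\Pi}e^{-u}\,\gamma\{z:\alpha_N\theta+z\in\mathcal A(\Pi)\}.
\]
The Mecke formula \citep[Theorem~4.1]{last} states that $\E\sum_{y\in\Pi}f(y,\Pi)=\int\E f(y,\Pi\cup\{y\})\,\Lambda(dy)$ for $f\ge0$, where $\Lambda$ is the intensity. With $\Pi^+=\Pi\cup\{(\theta,u)\}$ in the planted model, it yields
\[
\E\,p(\mathcal A)\ge\varepsilon\,\E\big[|\mu_{\Pi^+}|^{-1}\mathbf 1\{\alpha_N\theta+z\in\mathcal A(\Pi^+)\}\big].
\]
In the planted model $p\ge\pi_N/|\mu_{\Pi^+}|$, and $|\mu_{\Pi^+}|\le1+3\varepsilon$ with probability $1-o(1)$. By hypothesis, the right-hand side is therefore at least $c_0\varepsilon/4$. Fix a configuration with $p(\mathcal A)\ge c_0\varepsilon/4$.

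Then $\int(\sqrt p-\sqrt q)^2\ge c\varepsilon$, so $\int\sqrt{pq}\le1-c\varepsilon/2$. Testing against the $1$-Lipschitz function $(r_0-\operatorname{dist}(\cdot,\mathcal A))_+$ gives $W_2(p,q)\ge W_1(p,q)\ge c\varepsilon r_0$.

Let $p^\star$ be the product of $\lfloor d/n\rfloor$ copies of this target, with zeros in the remaining coordinates. It belongs to $\mathcal P_d$, and the sampler acts independently on the blocks. The affinity $\int\sqrt{pq}$ is multiplicative and is at least $1-\TV$, while $W_2^2$ is additive over blocks.\qed

\section{Proofs of the applications to sampling}
In both proofs, $(x_i)$ eventually denotes the trajectory of the planted model that ends at a prescribed point $x_N$. Since the steps are diffeomorphisms,
\begin{equation}\label{eq:cov}
q_{i+1}(x_{i+1})=q_i(x_i)/\det\nabla T_i(x_i).
\end{equation}
We write $e_i$ for the scalar such that the sampler run with $m=\kappa_\alpha x$ gives $x_i=e_ix_0$.

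\subsection{Proof of Theorem~\ref{thm:euler}}\label{sec:euler}
The map $T_i$ is the gradient of a $1$-strongly convex function. It is therefore a diffeomorphism, $T_i^{-1}$ is $1$-Lipschitz, and $\det\nabla T_i\ge1$.

\paragraph{Step 0: grids that already fail on a Gaussian.} From $e_{i+1}=(1+\delta_i\kappa_i)e_i$ we get
\begin{equation}\label{eq:ek}
\frac{e_{i+1}^2}{s_{i+1}^2}=\frac{e_i^2}{s_i^2}\Big(1-\frac{\delta_i^2}{s_i^2s_{i+1}^2}\Big).
\end{equation}
Let $Q=\sum_i\delta_i^2/(s_i^2s_{i+1}^2)$, and suppose first that $Q\ge\sqrt{\log d/d}$. Take for $p^\star$ the measure $\nu$ in dimension $d$. For $|x|\le1.1s_\alpha\sqrt d$, the posterior is $\mathcal N(\kappa_\alpha x,s_\alpha^{-2}\Id)$ conditioned on an event of probability $1-O(e^{-cd})$. Hence $|m-\kappa_\alpha x|\lesssim e^{-cd}$ there. If $|x_0|\le1.05\sqrt d$, induction gives $|x_i/e_i-x_0|\lesssim\alpha_Ne^{-cd}=o(1)$. By \eqref{eq:ek},
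\[
|x_N|^2/s_N^2\le e^{-Q}\big(d+O_{\mathbb P}(\sqrt d)\big).
\]
Under $P_{\alpha_N}$ we have instead $|x|^2/s_N^2=d+O_{\mathbb P}(\sqrt d)$. The total variation is thus $1-o(1)$.

From now on $Q<\sqrt{\log d/d}$. Put $n=\lfloor d/\log^5d\rfloor$ and $\rho=\log^{-2}n$. Then
\begin{equation}\label{eq:small}
\sum_{\alpha_i\le2}\delta_i^2\lesssim\frac1{\sqrt n\log^2n},\qquad N\lesssim\frac n{\log^3n}.
\end{equation}
We take $x_N=\alpha_N\theta+z$, and show that $q_N(x_N)=o(\pi_N(x_N))$ with probability bounded below. Lemma~\ref{lem:red} with $r_0=0$ then concludes, because $\varepsilon\lfloor d/n\rfloor\to\infty$.

\paragraph{Step 1: the capture time.} By \eqref{eq:typ}, the function $\ell^0(\alpha)=\ell(\alpha,\alpha\theta+z)$ satisfies
\[
\ell^0(\alpha)=-u+n\log s_\alpha+O(\sqrt n)\quad(\alpha\ge0),\qquad(\ell^0)'(\alpha)=n\kappa_\alpha+O(\sqrt n)\quad(\alpha\le3).
\]
Call $\alpha^*\in[3/4,7/4]$ \emph{good} if it lies in the middle third of a step $[\alpha_k,\alpha_{k+1}]$ such that
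\begin{equation}\label{eq:good}
\log^2n\le A:=n\delta_k\le\frac{\sqrt n}{\log n},\qquad\sum_{i<k}\frac{\delta_i^2}{(\alpha^*-\alpha_{i+1})^2}\le10^4 .
\end{equation}
By \eqref{eq:small}, the steps in this range that violate the first condition have total length $o(1)$. For the second condition, which involves a Marcinkiewicz sum, remove the intervals $[\alpha_{i+1},\alpha_{i+1}+\delta_i/100]$ with $\alpha_i\le2$. Their total length is at most $0.03$. On the remaining set the sum has integral at most $300$, so it exceeds $10^4$ on a set of measure at most $0.03$. The good times thus have measure at least $1/4$.

Since $u$ is uniform on $[0,n]$, with probability bounded below there is a good $\alpha^*$ with $\ell^0(\alpha^*)=0$. We fix such $(\theta,u,z)$. Only $\Pi$ remains random.

\paragraph{Step 2: a reference trajectory independent of $\Pi$.} For $i>k$, put $\bar x_i=\alpha_i\theta+z$.

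For $w\in[0,1]$, let $x(w)$ solve the linear equation $x+\delta_k(\kappa_kx+wD(\alpha_k,x))=\bar x_{k+1}$. Equivalently,
\[
x(w)=\alpha_k\theta+z+\delta_k(1-w)D(\alpha_k,x(w)).
\]
The pair $(\alpha_k,x(w))$ is an anchor, and
\[
\ell(\alpha_k,x(w))=A\kappa_k\Big(1-w-\frac{\alpha^*-\alpha_k}{\delta_k}+o(1)\Big).
\]
This tends to $+\infty$ at $w=1/4$ and to $-\infty$ at $w=3/4$. So some $\bar w\in[1/4,3/4]$ satisfies $\bar w/(1-\bar w)=e^{\ell(\alpha_k,x(\bar w))}$. Put $\bar x_k=x(\bar w)$, and let $\bar D$ and $\lambda$ refer to this anchor.

For $i<k$, put $r_i=\alpha_k-\alpha_i$, and let $U_i$ be given by Lemma~\ref{lem:geo} with $\varsigma=e_i/e_k$. This choice of $\varsigma$ is allowed by \eqref{eq:ek} and \eqref{eq:small}. Let $\mathcal I=\{i<k:r_i\le\log n/\sqrt n\}$. Start from $B_k=0$ and $\omega_k=e^{-\ell(\alpha_k,\bar x_k)}\in[1/3,3]$, and define backward
\[
B_i=B_{i+1}+y_i,\qquad\omega_i=\omega_ke^{B_i},\qquad\bar x_i=\frac{e_i}{e_k}\Big(\bar x_k-\frac{B_i}\lambda\bar D\Big).
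\]
Here $y_i=0$ for $i\notin\mathcal I$. For $i\in\mathcal I$, the number $y_i>0$ is the unique solution of $y_i=\lambda\delta_i/(1+\omega_ie^{U_i})$. The bounds on $U_i$ give
\begin{equation}\label{eq:y}
y_i\omega_i\lesssim n\delta_ie^{-cnr_i^2},\qquad y_i\omega_i\asymp n\delta_i\quad\text{if }r_i\le n^{-1/2}.
\end{equation}
Since $\omega_i-\omega_{i+1}\le y_i\omega_i$, we get $\omega_i\lesssim1+nr_i$, and hence $\sum_iy_i=B_0\lesssim\log n$. Also
\begin{equation}\label{eq:yw}
\sum_iy_i/\omega_i\le\sum_i(1/\omega_{i+1}-1/\omega_i)\le3 .
\end{equation}

\paragraph{Step 3: the true trajectory stays close.} Let $\Xi_i$ be given by Lemma~\ref{lem:env} at $(\alpha_i,\bar x_i)$ for $i\le k$. By Markov's inequality and \eqref{eq:small}, with probability $1-o(1)$,
\[
\max_{i\le k}\Xi_i\le\varepsilon n,\qquad\sum_{i\le k}\delta_i\Xi_i\le\rho .
\]
On this event $Z=1+O(\varepsilon)$ in all the balls of the lemma. We use repeatedly that $|x_i-x|\le|x_{i+1}-T_i(x)|$ for every $x$.

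\emph{After the capture.} For $i>k$,
\[
|T_i(\bar x_i)-\bar x_{i+1}|=\delta_i|m-\theta|\le4\sqrt n\,\delta_iZ(\alpha_i,\bar x_i)e^{-\ell^0(\alpha_i)},\qquad\E Z\le2 .
\]
Moreover $\ell^0(\alpha_i)\ge c\log^2n$, and $\ell^0(\alpha_i)\ge cn$ if $\alpha_i\ge2$. Since $\alpha_N\le e^{\sqrt d}$, summing gives $|x_{k+1}-\bar x_{k+1}|\le1/n$ with probability $1-o(1)$.

\emph{At the capture.} By continuity, there is $\tilde x=\bar x_k+t\bar D$ with $|t|\lesssim\varepsilon/n$ at which the true weight $w$ equals $\bar w$. By \eqref{eq:mix}, $|T_k(\tilde x)-\bar x_{k+1}|\lesssim(\varepsilon+\delta_k\Xi_k)/\sqrt n$. Hence $|x_k-\bar x_k|\lesssim\rho/\sqrt n$.

\emph{Before the capture.} By Lemma~\ref{lem:geo}(ii), at the point $\bar x_i$ we have $\lambda\delta_iw=y_i(1+O(\varepsilon))$ if $i\in\mathcal I$, and $w\le e^{-c\log^2n}$ otherwise. Together with \eqref{eq:mix} and Lemma~\ref{lem:geo}(i), this gives
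\[
|T_i(\bar x_i)-\bar x_{i+1}|\lesssim(\varepsilon y_i+\delta_i\Xi_i)/\sqrt n+\delta_i\sqrt n\,e^{-c\log^2n}.
\]
Summing, we obtain
\begin{equation}\label{eq:close}
|x_i-\bar x_i|\lesssim\rho/\sqrt n\qquad(i\le k).
\end{equation}
Let $w_i$ be the weight at $x_i$. It follows that $w_k\in[1/5,4/5]$. For $i\in\mathcal I$ we have $\lambda\delta_iw_i=y_i(1+O(\rho))$ and $w_i\lesssim1/\omega_i$. For the other $i<k$ we have $w_i\le e^{-c\log^2n}$.

\paragraph{Step 4: the density.} By \eqref{eq:mix}, $\nabla T_i(x_i)$ is the sum of $(1+\delta_i\kappa_i(1-w_i))\Id+\delta_i(1-w_i)E$ and a nonnegative matrix of rank one. Recall that $\log\det(\Id+M)\ge\Tr M-\|M\|_F^2$ for small symmetric $M$. With the matrix determinant lemma, we get for $i\le k$
\begin{equation}\label{eq:det}
\log\det\nabla T_i\ge n\log\big(1+\delta_i\kappa_i(1-w_i)\big)-C\delta_i\Xi_i+\log\Big(1+(1-C\rho)\,\delta_i\alpha_iw_i(1-w_i)|D-\beta|^2\Big).
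\end{equation}
For $i\in\mathcal I\cup\{k\}$, both $n\kappa_i$ and $\alpha_i|D-\beta|^2$ equal $\lambda(1+O(\rho))$. For $i\in\mathcal I$, the right-hand side of \eqref{eq:det} is therefore at least
\[
n\log(1+\delta_i\kappa_i)-y_i+\log(1+y_i)-C(\rho y_i+y_i/\omega_i+\delta_i\Xi_i).
\]
For the other $i<k$, the same bound holds with $y_i=0$, up to an error $n\delta_ie^{-c\log^2n}$. By \eqref{eq:yw}, the errors have a bounded sum.

Next, \eqref{eq:close} and $\ip{\bar x_k}{\bar D}=O(\sqrt n)$ give $|x_k/e_k|^2-|x_0|^2=o(1)$. From \eqref{eq:cov}, then \eqref{eq:gauss} and $\ell(\alpha_k,x_k)=O(1)$, we deduce
\[
q_k(x_k)\lesssim\mathsf P\,\varphi_{e_k}(x_k)\lesssim\mathsf P\,\pi_k(x_k),\qquad\mathsf P:=\prod_{i<k}\frac{e^{y_i}}{1+y_i}.
\]

Now put $z_i=x_i-\alpha_i\theta$. By \eqref{eq:mix}, $z_k=z_{k+1}+\delta_k(1-w_k)(D-\beta)$, and $z_{k+1}=z+O(1/n)$. Since $\ip zD=-n\kappa_k+O(\sqrt n)$,
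\[
\log\frac{\pi_k(x_k)}{\pi_N(x_N)}=\frac{|z|^2-|z_k|^2}2\le A\kappa_k(1-w_k)+o(1).
\]
On the other hand, \eqref{eq:det} and $n\delta_k^2=o(1)$ give $\log\det\nabla T_k\ge A\kappa_k(1-w_k)+\log A-C$. The later determinants are at least $1$. Therefore
\begin{equation}\label{eq:ratio}
q_N(x_N)/\pi_N(x_N)\lesssim\mathsf P/A .
\end{equation}

\paragraph{Step 5: the bound $\mathsf P\lesssim A(\log A)^{-3/4}$.} Put $V_i=A+nr_i$, with $V_k=A$. By \eqref{eq:good},
\begin{equation}\label{eq:marc}
\sum_{i<k}(n\delta_i/V_{i+1})^2\le10^4,\qquad\text{and so}\quad V_i\le101\,V_{i+1}.
\end{equation}
Call $i$ \emph{near} if $r_i\le n^{-1/2}$. Let $i_1$ be the largest index with $V_{i_1}\ge2A$, and let $i_2$ be the largest index with $V_{i_2}\ge A(\log A)^{1/4}$. Both are near, by \eqref{eq:good} and \eqref{eq:marc}.

Put $\varrho_i=V_i/\omega_i$. By \eqref{eq:y},
\[
\frac{c\,(V_{i_1}-A)}{\omega_{i_1}}\le\sum_{i\ge i_1}y_i=\log\frac{\omega_{i_1}}{\omega_k}\lesssim\log A,
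\]
so $\varrho_{i_1}\lesssim\log A$. For near $i$, \eqref{eq:y} and \eqref{eq:marc} give $y_i\ge c'\varrho_i\log(V_i/V_{i+1})$. Hence
\[
\log\varrho_i\le\log\varrho_{i+1}+(1-c'\varrho_i)\log(V_i/V_{i+1}).
\]
Thus either $\varrho_i\le5/c'$ or $\varrho_i\le\varrho_{i+1}(V_{i+1}/V_i)^4$. By induction, $\varrho_i\lesssim1+(A/V_i)^4\log A$ for near $i\le i_1$.

For near $i\le i_2$ this means $\omega_i\gtrsim V_i$, and so $y_i\lesssim n\delta_i/V_{i+1}$. The smallest near index has $V_i\gtrsim\sqrt n$, so $\omega_i\gtrsim\sqrt n$ for all the earlier indices. For these, \eqref{eq:y} and $V_i/\sqrt n\le1+\sqrt n\,r_i$ give again $y_i\lesssim n\delta_i/V_{i+1}$. Since $e^y/(1+y)\le e^{y^2/2}$, the factors of $\mathsf P$ with $i<i_2$ have a bounded product by \eqref{eq:marc}.

For the other factors, use $\prod(1+y_i)\ge1+\sum y_i$. Their product is at most $X/(1+\log X)$, where $1\le X=\omega_{i_2}/\omega_k\lesssim A(\log A)^{1/4}$. This function of $X$ is increasing, which proves the bound on $\mathsf P$. As $A\ge\log^2n$, the ratio in \eqref{eq:ratio} tends to $0$.\qed

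\subsection{Proof of Proposition~\ref{prop:1d}}\label{sec:1d}
For small $A$ we have $|F_A'-1|\le1/2$. The weights $1/(1+e^{-\ell^{(l)}})$ of the stages agree up to a factor $1+O(A)$, so $F_A(\ell)>\ell$. In the variable $\omega=e^{-\ell}$, the map becomes
\[
G(\omega)=\omega^{(J+1)},\qquad\omega^{(j)}=\omega\exp\Big(-A\sum_{l<j}\frac{a_{jl}}{1+\omega^{(l)}}\Big).
\]
It is holomorphic near $0$ and meromorphic near $\infty$, with $G(\omega)=e^{-A}\omega+O(\omega^2)$ and $G(\omega)=\omega-A+O(1/\omega)$ respectively. We use two classical linearization theorems \citep[Sections~8 and~10]{milnor}.
\begin{itemize}
\item \emph{Koenigs, at $0$.} There is a bounded holomorphic function $\psi$ on a right half-plane, with $\psi(t+1)=G(\psi(t))$ and $\psi(t)=e^{-At}(1+O(e^{-At}))$. It depends continuously on $A$.
\item \emph{Leau--Fatou, at $\infty$.} There is a holomorphic function $\chi$ on a left half-plane, with $\chi(t+1)=G(\chi(t))$ and $\chi(t)/t\to-A$ as $|t|\to\infty$. By Cauchy's estimate, $\chi'(t)\to-A$ as $t\to-\infty$.
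\end{itemize}
Both functions can be taken real on the real axis. Their functional equations extend them to decreasing diffeomorphisms from $\R$ onto $(0,\infty)$. Put $\ell_A=-\log\psi$ and $S=\chi^{-1}\circ\psi$, so that $S(t+1)=S(t)+1$.

By the chain rule, the expression defining $R_A(t)$ equals $-\psi'(t-L)/\ell_A'(t+L)$. This tends to $S'(t)$. The convergence is locally uniform in $(A,t)$, because $\psi(t-L)\asymp L$, $G'(\omega)=1+O(\omega^{-2})$ at infinity, and $\ell_A'(t+L)=A+O(e^{-AL})$. So $R_A=S'$ is continuous in $(A,t)$, is $1$-periodic, and has mean $1$.

Suppose that $R_A$ is constant. Then $\psi(t)=\chi(t+t_0)$ on $\R$ for some $t_0$. Take a vertical strip $\Omega$ in the half-plane of $\chi$, and an integer $j$ such that $\Omega+j-t_0$ lies in the half-plane of $\psi$. For real $t\in\Omega$,
\begin{equation}\label{eq:ident}
G^{\circ j}(\chi(t))=\psi(t+j-t_0).
\end{equation}
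Consider, in order, the finitely many stage values that are computed in $G^{\circ j}(\chi(t))$. We claim that each is holomorphic on $\Omega$ outside a relatively closed countable set. The complement of such a set is connected. Each stage value tends to $\infty$ as $\operatorname{Im}t\to\infty$, so it is not constant. The points where it equals $-1$ therefore form a discrete subset of its domain. Removing them proves the claim for the next stage.

By the identity theorem, \eqref{eq:ident} holds on $\Omega$ outside a countable set. As $\operatorname{Im}t\to\infty$, its left-hand side tends to $\infty$ while its right-hand side stays bounded. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:rk}}\label{sec:rk}
Dilating the target by $2/\alpha_N\le1$ amounts to multiplying the grid by the same factor. We may thus assume $\alpha_N=2$, after changing $K$. Put $n=\lfloor A_0N\rfloor$, where $A_0\le1$ is small in terms of the tableau and $K$.

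For targets in $\B$ we have $|m|\le2\sqrt n$ and $\|\nabla m\|_{\mathrm{op}}\le12n$. Hence $\|\nabla T_i-\Id\|_{\mathrm{op}}\le1/2$, and $T_i$ is a diffeomorphism. If $|x_{i+1}|\lesssim\sqrt n$, then $x_i$ and all the stages of step $i$ lie within $O(A_0/\sqrt n)$ of $x_{i+1}$.

We first fix $A_0$, then a large integer $L$, and then let $n\to\infty$. The constants in $O(\cdot)$ and $\lesssim$ do not depend on $L$, whereas the terms $o(1)$ may. Let $x_N$ be any point within $r_0=1/(L\sqrt n)$ of $\alpha_N\theta+z$. Write $\ell_i=\ell(\alpha_i,x_i)$, and let $w_i$ be the largest weight among the stages of step $i$.

\paragraph{Step 1: the phase.} Consistency gives $e_i/s_i=1+O(h)$. If $m\equiv\theta$, the scheme is affine:
\[
x\mapsto\mathsf l_ix+(\delta_i+O(h^2))\theta,\qquad\mathsf l_i=1+O(h^2).
\]
Let $x_i^0$ be its trajectory ending at $\alpha_N\theta+z$. Then $x_i^0=(1+O(h))z+(\alpha_i+O(h))\theta$, which does not depend on $u$ and is an anchor for $\alpha_i\ge1/2$.

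Suppose that $(\alpha_i,x_i)$ is as in Lemma~\ref{lem:geo}, at time distance $r$ from the anchor, and that $\beta=o(\sqrt n)$ at the stages of step $i$. By \eqref{eq:mix},
\[
x^{(j)}=x_i+\delta_i\sum_la_{jl}(\kappa_ix_i+w^{(l)}D)+o(n^{-1/2}).
\]
Taylor's formula and Lemma~\ref{lem:geo}(i) then give, at stage $j$,
\begin{equation}\label{eq:stage}
\ell^{(j)}=\ell_i+\delta_i\alpha_i|D|^2\sum_{l<j}a_{jl}w^{(l)}+O(r)+o(1).
\end{equation}
The same computation with $w\equiv1$ shows that $\ell_i^0:=\ell(\alpha_i,x_i^0)$ satisfies $\ell_{i+1}^0-\ell_i^0=n\delta_i\kappa_i+o(1)$ for $\alpha_i\ge1/2$. Also $\ell_i^0=-u+n\log s_i+O(\sqrt n)$.

Let $k$ be the first index with $\ell_k^0\ge0$, and put $A=n\delta_k\kappa_k$ and $t=\ell_k^0/A$. With probability bounded below, $\alpha_k\in[3/4,7/4]$. In that case $A$ lies in a fixed compact subset of $(0,A_1]$. Given $(\theta,z,k)$, the phase $t$ is uniform on $[0,1+o(1))$.

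By Proposition~\ref{prop:1d} and compactness, there is $c_1>0$ such that each $R_A$ is at most $1-c_1$ on an interval of length $c_1$. So with probability bounded below, independently of $L$,
\begin{equation}\label{eq:phase}
\alpha_k\in[3/4,7/4]\qquad\text{and}\qquad R_A(t)\le1-c_1 .
\end{equation}
We fix such $(\theta,u,z)$. Use the anchor $\bar x=x_k^0$, with its $\bar D$ and $\lambda$, and put $r_i=|\alpha_k-\alpha_i|$.

\paragraph{Step 2: the background.} For $i\ge k+L$, let $\mathcal T_i$ be the ball of radius $3/\sqrt n$ around $x_i^0$. For $i<k+L$, let $\mathcal T_i$ be the $3/\sqrt n$-neighbourhood of the segment
\[
\big\{(e_i/e_k)(\bar x-B\bar D/\lambda):|B|\le\log^2n\big\}.
\]
Each $\mathcal T_i$ is independent of $\Pi$ and is covered by $O(\log^2n)$ balls of radius $4/\sqrt n$. Let $\Xi_i$ be the sum of the variables of Lemma~\ref{lem:env} over these balls and over the stage times. Since $\varepsilon\log^3n=o(1)$, with probability $1-o(1)$ we have
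\[
h\sum_i\Xi_i=o(1).
\]
On this event, $Z=1+o(1)$ and $\beta=o(\sqrt n)$ on every $\mathcal T_i$. In the backward inductions below, the location of $x_{i+1}$ and the smallness of $A_0$ place all the stages of step $i$ in $\mathcal T_i$.

\paragraph{Step 3: after the capture.} For $i\ge k+L$, we have $1-w\lesssim e^{-\ell_i^0}\lesssim e^{-c(i-k)}$ on $\mathcal T_i$. Moreover $|m-\theta|\le4\sqrt n(1-w)$, and the nonnegative matrix $\nabla m$ has trace $O(n(1-w))$. Comparing with the affine scheme, backward induction gives
\[
|x_i-x_i^0|\lesssim\frac1{L\sqrt n},\qquad\log\det\nabla T_i=n\log\mathsf l_i+O(e^{-c(i-k)}).
\]
Put $\mathsf l=\prod_{i\ge k+L}\mathsf l_i=1+O(h)$. Then $x_{k+L}-\alpha_{k+L}\theta=z/\mathsf l+O(h)\theta+O(1/(L\sqrt n))$. By \eqref{eq:typ},
\[
\log\frac{\pi_{k+L}(x_{k+L})}{\pi_N(x_N)}=n\log\mathsf l+O(1/L)+o(1).
\]
With \eqref{eq:cov}, we obtain
\begin{equation}\label{eq:late}
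\frac{q_N(x_N)}{\pi_N(x_N)}=\frac{q_{k+L}(x_{k+L})}{\pi_{k+L}(x_{k+L})}\,e^{O(1/L)+o(1)}.
\end{equation}
Also $\ell_{k+L}=A(t+L)+O(1/L)+o(1)$. Hence $\ell_{k+L}=\ell_A(t'+L)$ for some $t'=t+O(1/L)+o(1)$.

\paragraph{Step 4: location of the earlier iterates.} Write $m=\kappa_\alpha x+\mathsf v$, with $\mathsf v=wD+(1-w)\beta$. Solving the linear part of the stage equations gives
\begin{equation}\label{eq:lin}
x_{i+1}=\frac{e_{i+1}}{e_i}\,x_i+\sum_j\tilde b_{ij}\,\mathsf v^{(j)},\qquad\tilde b_{ij}=\delta_ib_j+O(h^2).
\end{equation}
We represent the iterates as
\[
x_i=\frac{e_i}{e_k}\Big(\bar x-\frac{B_i}\lambda\bar D\Big)+\eta_i,\qquad B_{k+L}=-AL,\qquad B_i-B_{i+1}=y_i:=\lambda\frac{e_k}{e_{i+1}}\sum_j\tilde b_{ij}w^{(j)}.
\]
By Step~3, $|\eta_{k+L}|\lesssim(1/L+o(1))/\sqrt n$. We show by backward induction that $|\eta_i|\le1/\sqrt n$ and $|B_i|\lesssim L+\log n$. While this holds, \eqref{eq:lin} and Lemma~\ref{lem:geo}(i) give
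\begin{equation}\label{eq:eta}
\Big|\frac{\eta_i}{e_i}-\frac{\eta_{i+1}}{e_{i+1}}\Big|\lesssim\frac1{\sqrt n}\Big(w_i\big(r_i+n^{-1}\log^2n\big)+h\Xi_i\Big).
\end{equation}
There are three ranges.

\emph{The window $k-L\le i<k+L$.} Here \eqref{eq:stage} reads $\ell_{i+1}=F_A(\ell_i)+o(1)$. Therefore
\begin{equation}\label{eq:window}
\ell_{k+j}=\ell_A(t'+j)+o(1)\qquad(|j|\le L).
\end{equation}
By Proposition~\ref{prop:1d} and Lemma~\ref{lem:geo}(ii), $e^{B_{k-L}}\asymp e^{-\ell_{k-L}}\asymp L$.

\emph{The range $i<k-L$ with $r_i\le\log n/\sqrt n$.} By \eqref{eq:stage}, the weights of the stages agree up to a factor $1+O(A_0)$. Since $\sum_jb_j=1$, it follows that $y_i\asymp w_i$. Lemma~\ref{lem:geo}(ii) gives $w_i\asymp e^{-U_i-B_i}$, where $U_i$ corresponds to $\varsigma=e_i/e_k$. Thus $e^{B_i}-e^{B_{i+1}}\asymp e^{-U_i}$. Summing, and using $r_i\asymp(k-i)/n$, we find
\[
e^{B_i}\asymp\min(k-i,\sqrt n),\qquad w_i\lesssim\frac{e^{-cnr_i^2}}{\min(k-i,\sqrt n)}.
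\]

\emph{The range $r_i>\log n/\sqrt n$.} Here Lemma~\ref{lem:geo}(ii) gives $w_i\le e^{-c\log^2n}$.

Altogether,
\begin{equation}\label{eq:sums}
\sum_{i<k-L}w_i\lesssim\log n,\qquad\sum_{i<k-L}w_i^2\lesssim\frac1L+o(1),\qquad\sum_{i<k+L}w_i\,(r_i+n^{-1/2})=o(1).
\end{equation}
The right-hand sides of \eqref{eq:eta} thus sum to $o(n^{-1/2})$. This closes the induction.

\paragraph{Step 5: the density before the window.} Let $i<k-L$. By \eqref{eq:mix},
\[
\nabla\mathsf v=-w\kappa_\alpha\Id+(1-w)E+\alpha w(1-w)(D-\beta)^{\otimes2}.
\]
The traces of the first and last terms cancel to leading order, because $\alpha|D|^2=n\kappa_\alpha+O(\sqrt n+nr_i)$. At each stage, therefore,
\[
h\|\nabla\mathsf v\|_F\lesssim w_i+h\Xi_i,\qquad h|\Tr\nabla\mathsf v|\lesssim w_i^2+w_i(r_i+n^{-1/2})+h\Xi_i .
\]
Differentiate \eqref{eq:lin}. The Jacobian of each stage is a bounded scalar matrix plus a matrix of Frobenius norm $O(w_i+h\Xi_i)$. Hence
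\[
\Big|\log\det\nabla T_i-n\log\frac{e_{i+1}}{e_i}\Big|\lesssim w_i^2+w_i(r_i+n^{-1/2})+h\Xi_i .
\]
By \eqref{eq:sums}, these errors sum to $O(1/L)+o(1)$.

Next, $x_{k-L}/e_{k-L}-x_0$ equals $O(\log n/n)\bar D+o(n^{-1/2})$ by Step~4. Since $\ip{\bar x}{\bar D}=O(\sqrt n)$, the two vectors $x_{k-L}/e_{k-L}$ and $x_0$ have the same squared norm up to $o(1)$. By \eqref{eq:cov} and \eqref{eq:gauss},
\begin{equation}\label{eq:early}
\frac{q_{k-L}(x_{k-L})}{\pi_{k-L}(x_{k-L})}=e^{-\ell_{k-L}}\,e^{O(1/L)+o(1)}.
\end{equation}

\paragraph{Step 6: the density inside the window.} Let $k-L\le i<k+L$, and let $\mathsf{Pr}$ be the orthogonal projection onto $\R\bar D$. By \eqref{eq:mix}, at stage $j$,
\[
\nabla m=(1-w^{(j)})\kappa_k\Id+\lambda w^{(j)}(1-w^{(j)})\,\mathsf{Pr}+E_j,\qquad h\big(\|E_j\|_F+|\Tr E_j|\big)=o(1).
\]
Without the matrices $E_j$, the Jacobian of the step would act on $\bar D$ as the scalar $F_A'(\ell_i)+o(1)$. It would act on $\bar D^\perp$ as the scalar $1+\delta_i\kappa_k\sum_jb_j(1-w^{(j)})+O(h^2)$. The matrices $E_j$ add a matrix whose trace and Frobenius norm are $o(1)$, and so they change the log-determinant by $o(1)$. Thus
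\[
\det\nabla T_i=F_A'(\ell_i)\exp\Big(A\sum_jb_j(1-w^{(j)})+o(1)\Big).
\]
On the other hand, $z_i=x_i-\alpha_i\theta$ satisfies
\[
z_{i+1}-z_i=-\delta_i\sum_jb_j(1-w^{(j)})\bar D+o(n^{-1/2}),\qquad\ip{z_i}{\bar D}=-n\kappa_k+O(\sqrt n).
\]
Hence $\pi_i(x_i)/\pi_{i+1}(x_{i+1})=\exp\big(A\sum_jb_j(1-w^{(j)})+o(1)\big)$. The two exponentials cancel in \eqref{eq:cov}, which leaves
\[
\frac{q_{i+1}(x_{i+1})}{\pi_{i+1}(x_{i+1})}=\frac{1+o(1)}{F_A'(\ell_i)}\,\frac{q_i(x_i)}{\pi_i(x_i)}.
\]

\paragraph{Conclusion.} Combining this with \eqref{eq:late}, \eqref{eq:window} and \eqref{eq:early}, we obtain
\[
\frac{q_N(x_N)}{\pi_N(x_N)}=e^{O(1/L)+o(1)}\;e^{-\ell_A(t'-L)}\prod_{j=-L}^{L-1}F_A'\big(\ell_A(t'+j)\big)^{-1}.
\]
By Proposition~\ref{prop:1d} and \eqref{eq:phase}, this is at most $1-c_1/2$ once $L$, and then $n$, are large enough. The bound holds simultaneously for all $x_N$ within $r_0=1/(L\sqrt n)$ of $\alpha_N\theta+z$. Lemma~\ref{lem:red} applies. Since $n\asymp N$, $n\le N\le d$ and $\varepsilon\asymp\log^{-4}N$, it gives both inequalities of the theorem.\qed

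\end{document}
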